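# Local, relative and centrally symmetric generalized lower bound theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murai and Nevo proved that a simplicial $d$-polytope with boundary complex $\Delta$ and $g_r=0$, where $r\le d/2$, is triangulated by the complex $\Delta(d-r)$. We remove the hypothesis on $g_r$: in every simplicial polytope, $\Delta(d-r)$ covers everything outside the convex hull of the vertices that carry affine $r$-stresses. We deduce a relative version of their theorem. We then prove the generalized lower bound conjecture of Klee, Nevo, Novik and Zheng for centrally symmetric polytopes, for all $r\le d/2$.

## 1. Introduction

Throughout, $P\subset\mathbb R^d$ is a simplicial $d$-polytope with vertices $p_v$ ($v\in V$) and boundary complex $\Delta$. We fix $1\le r\le d/2$ and put $g_r=h_r-h_{r-1}$ and $m=d-r+1$. For $F\subseteq V$, let $[F]=\operatorname{conv}\{p_v:v\in F\}$. Define
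$$N=\Delta(d-r)=\{F\subseteq V:\text{ every subset of $F$ of size at most $m$ lies in }\Delta\}.$$
The simplices $[F]$, $F\in N$, form a geometric simplicial complex inside $P$ (Lemma 1). Let $U$ be the union of its $d$-dimensional simplices.

### Previous results

Stanley [S1] proved that $g_r(P)\ge0$. Murai and Nevo [MN] proved that $g_r(P)=0$ implies $U=P$, which completed the proof of the conjecture of McMullen and Walkup [MW]. Adiprasito [A1] gave another proof and a quantitative version bounding Betti numbers of induced subcomplexes. Partial extensions to nonsimplicial polytopes are in [ABN]. By the Lefschetz theorems of [A2, PP, KX], the sphere version in [MN] now holds for all $\mathbb Z/2$-homology spheres.

Less is known when $g_r>0$. Murai, Novik and Zheng [MNZ] showed that the affine $r$-stresses determine $P$ up to affine equivalence if $N=\Delta$ and $r<d/2$. Novik and Zheng [NZ2] classified spheres with $g_r=1$ under restrictions on their missing faces.

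For a centrally symmetric (cs) polytope $P=-P$, Stanley [S2] proved
$$g_r(P)\ \ge\ \kappa:=\binom dr-\binom d{r-1}.$$
The cross-polytope attains equality. Klee, Nevo, Novik and Zheng characterized equality for $r=2$ and conjectured a cs version of the Murai–Nevo theorem for $r\ge3$ [KNNZ, §8]. The best result towards this conjecture that I know of is due to Novik and Zheng [NZ1]. They showed that equality for $r$ implies equality for all $j$ with $r\le j\le d/2$. For $r\le(d-2)/2$, they also showed that $\Delta$ then contains the boundary of a $\lfloor d/2\rfloor$-dimensional cross-polytope.

### New results

Let $S=\mathbb R[x_v:v\in V]$, let $\mathbb R[\Delta]=S/I_\Delta$ be the face ring, and put $\ell=\sum_vx_v$. Let $\Theta$ be the space of forms $\theta_\xi=\sum_v\xi(p_v)x_v$ with $\xi\in(\mathbb R^d)^*$.

An *affine $r$-stress* [L] is a linear functional on $(\mathbb R[\Delta]/(\Theta,\ell))_r$. These functionals form a space of dimension $g_r(P)$, which is unchanged by translating $P$. A stress *involves* $v$ if it is nonzero on some monomial divisible by $x_v$. Call $v$ *unstressed* if no affine $r$-stress involves $v$, either for $P$ or for any sufficiently small perturbation of its vertices. Otherwise call $v$ *stressed*.

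**Theorem A (local version).** *Let $P$ be any simplicial $d$-polytope and let $W$ be its set of stressed vertices. Then $U$ is a neighbourhood of $p_v$ in $P$ if and only if $v\notin W$. Moreover,*
$$P=U\cup[W].$$

The Murai–Nevo theorem is the case $W=\emptyset$.

Let $Q\subseteq P$ be a $d$-polytope. We say that $P$ is *$(r-1)$-stacked over $Q$* if $P$ has a polytopal subdivision in which $Q$ is a cell, all other cells are simplices, and every cell of dimension at most $d-r$ is a face of $P$.

**Theorem B (relative version).** *Let $Q$ be a simplicial $d$-polytope all of whose faces of dimension at most $r-1$ are faces of $P$. Then $g_r(P)\ge g_r(Q)$, with equality if and only if $P$ is $(r-1)$-stacked over $Q$. The subdivision is then unique.*

The inequality here is a standard consequence of stress theory. The new statement is the equality case.

**Theorem C (the cs generalized lower bound conjecture).** *A cs simplicial $d$-polytope $P$ has $g_r(P)=\binom dr-\binom d{r-1}$ if and only if it is $(r-1)$-stacked over a $d$-dimensional cross-polytope $Q$. In that case $Q$ and the subdivision are unique and centrally symmetric, and the cells other than $Q$ are exactly the faces of $\Delta(d-r)$.*

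In particular, equality forces $\Delta$ to contain the whole $(d-r)$-skeleton of a $d$-dimensional cross-polytope. Theorem C implies both results of [NZ1] quoted above.

The proofs do not use the Murai–Nevo theorem. In Section 3 we find the $d$-simplices of $N$ as joint eigenvectors of commuting multiplication operators, an idea taken from flat extension theorems for moment matrices [CF, LM]. This gives Theorems A and B in Section 4. In Section 5 we show that the method applies to all odd linear forms on an extremal cs polytope. Theorem C follows in Section 6.

## 2. Preliminaries

### Geometry

The first lemma is a variant of [MN, Lemma 4.2]; see also [M2, BD].

**Lemma 1.** *Let $F,G\subseteq V$. Suppose that all subsets of $F$ of size at most $a$ and all subsets of $G$ of size at most $b$ lie in $\Delta$, where $a+b\ge d+1$. Then $[F]\cap[G]=[F\cap G]$. Moreover, the faces of $N$ are affinely independent and form a geometric simplicial complex.*

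*Proof.* Suppose some nonzero affine dependence has positive support in $F$ and negative support in $G$. One with minimal support is a circuit, so it involves at most $d+2$ points. Neither its positive nor its negative support is a face of $\Delta$, as one sees by applying a supporting affine function of that face. Hence it involves at least $(a+1)+(b+1)\ge d+3$ points, a contradiction.

Subtracting two convex representations of a point of $[F]\cap[G]$ now gives the first claim. Since $2m\ge d+1$, the argument applies to all $F,G\in N$. The case $F=G$ gives affine independence. ∎

Let $N_d$ be the set of faces of $N$ with $d+1$ elements, and let $\mathcal F\subseteq N_d$. A $d$-element set $\tau$ is a *wall* of $\mathcal F$ if either

- $\tau\in\Delta$ and $\tau$ lies in no member of $\mathcal F$, or
- $\tau\notin\Delta$ and $\tau$ lies in exactly one member of $\mathcal F$.

**Lemma 2.** *Let $X=\bigcup_{F\in\mathcal F}[F]$. Then $X$ is a neighbourhood of $p_v$ in $P$ if and only if no wall contains $v$. Also, $P\setminus X$ lies in the convex hull of the walls.*

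*Proof.* The bounded open set $\Omega=\operatorname{int}P\setminus X$ has the same closure as $P\setminus X$. Both claims follow once we show that $\partial\Omega$ is the union of the walls.

By Lemma 1, a relative interior point of a $(d-1)$-face $\tau$ of $N$ lies in $\partial\Omega$ exactly when $\tau$ is a wall. So all walls lie in $\partial\Omega$.

Conversely, every ball about a point $q\in\partial\Omega$ contains a nonempty open subset of $\Omega$ and one of its complement. A general segment joining these two sets avoids all faces of $N$ of dimension at most $d-2$. It therefore meets $\partial\Omega$ in a wall. The union of the walls is closed, so it contains $q$. ∎

### Algebra

We place the origin in the interior of $P$ so that every face of $N$ with at most $d$ elements is linearly independent. By Lemma 1, a general interior point will do.

Put $A=\mathbb R[\Delta]/(\Theta)$ and $x_\tau=\prod_{v\in\tau}x_v$. For $\tau\in\Delta$, put
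$$A^\tau=\mathbb R[\operatorname{st}\tau]/(\Theta)\ \cong\ \mathbb R[\operatorname{lk}\tau]\big/\big(\theta_\xi:\xi(p_v)=0\text{ for all }v\in\tau\big).\tag{1}$$
The isomorphism eliminates the variables $x_v$, $v\in\tau$. We write $a|_\tau$ for the image of $a$ in $A^\tau$. Multiplication by $x_v$ induces an $A$-linear map $A^v\to A$.

We use the following standard facts [S1, M1, L, T].

**(P1)** $A$ is a Poincaré duality algebra of top degree $d$, with $\dim A_i=h_i$. There is an isomorphism $\deg:A_d\to\mathbb R$ with $\deg x_\tau=1/|\det(p_v)_{v\in\tau}|$ for every facet $\tau$.

**(P2)** For every $\tau\in\Delta$, including $\emptyset$, the algebra $A^\tau$ satisfies Poincaré duality with top degree $e=d-|\tau|$, and $\ell^{e-2i}:A^\tau_i\to A^\tau_{e-i}$ is bijective for $i\le e/2$. This is the hard Lefschetz theorem for the faces of the polar polytope.

The next lemma is the partition complex argument of [A2, AY].

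**Lemma 3.** *Let $i\le d-2$. If elements $b_v\in A^v_i$ ($v\in V$) agree in $A^{vw}$ for every edge $vw$, then there is a unique $b\in A_i$ with $b|_v=b_v$ for all $v$.*

*Proof.* Consider the complex $C^k=\bigoplus_{\tau\in\Delta,\,|\tau|=k}\mathbb R[\operatorname{st}\tau]$, $0\le k\le d$, with signed restriction maps. In the multidegree of a monomial with support $\rho\in\Delta$, it is the augmented cochain complex of $\operatorname{st}\rho$. So its only cohomology is one copy of $\mathbb R$, at $C^d$ and in degree $0$.

Stars are Cohen–Macaulay, so $C^\bullet$ is a free resolution of $\mathbb R$ over $\mathbb R[\Theta]$. Hence
$$H^k(C^\bullet/\Theta C^\bullet)=\operatorname{Tor}^{\mathbb R[\Theta]}_{d-k}(\mathbb R,\mathbb R),$$
which is concentrated in degree $d-k$. Take $k=0,1$. ∎

## 3. From linear forms to simplices

For $F\in N_d$, let $c^F\in\mathbb R^V$ be the barycentric coordinates of the origin with respect to $F$. Thus $\sum_v c^F_v=1$ and $\sum_v c^F_vp_v=0$. By our choice of origin, the support of $c^F$ is exactly $F$.

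Evaluation at $c^F$ kills $\Theta$, and it kills $I_\Delta$ in degrees at most $m$. So it is defined on $A_i$ for $i\le m$. By Poincaré duality there is a unique $\delta_F\in A_{r-1}$ with
$$\deg(\delta_Ff)=f(c^F)\qquad(f\in A_m).$$
Pairing with $A_{m-1}$ shows that
$$x\,\delta_F=x(c^F)\,\ell\,\delta_F\qquad(x\in A_1).\tag{2}$$
Since $\ell$ is injective on $A_{r-1}$, the $\delta_F$ are joint eigenvectors of the operators $\ell^{-1}x$ on their span. Their eigenvalues are distinct, so they are linearly independent.

**Lemma 4.** *If a subspace $H\subseteq A_{r-1}$ satisfies $A_1H\subseteq\ell H$, then $H$ is spanned by some of the $\delta_F$.*

*Proof.* Define operators $X_v$ on $H$ by $x_vh=\ell X_vh$. They commute, because $\ell^2X_uX_vh=x_ux_vh$ and $\ell^2$ is injective on $A_{r-1}$. They satisfy
$$\sum_vX_v=1,\qquad\sum_v\xi(p_v)X_v=0,\qquad fh=\ell^mf(X)h\quad(f\in S_m).\tag{3}$$

Extend scalars to $\mathbb C$. Let $h$ be a joint eigenvector, with eigenvalues $c=(c_v)$. Then $\deg(fh)=f(c)\deg(\ell^mh)$ for $f\in S_m$. By duality $\deg(\ell^mh)\neq0$, and we scale $h$ so that it equals $1$.

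If $\rho\notin\Delta$ and $|\rho|\le m$, then taking $f=x_\rho\ell^{m-|\rho|}$ gives $x_\rho(c)=0$. So the support $F$ of $c$ belongs to $N$. By (3), $\sum c_v=1$ and $\sum c_vp_v=0$. Thus $F$ is linearly dependent, which forces $F\in N_d$, $c=c^F$ and $h=\delta_F$.

It remains to show that the generalized joint eigenspace of $c$ is just $\mathbb C\delta_F$. If it is larger, a joint eigenvector in its quotient by $\mathbb C\delta_F$ gives $h'$ with
$$X_vh'=c_vh'+c'_v\delta_F\quad(v\in V),\qquad c'\ne0.$$
By (3), $c'$ is an affine dependence. Since $F$ is affinely independent, $c'_u\ne0$ for some $u\notin F$. For every $\rho\subseteq F$ of size $m-1$ we then have
$$\deg(x_ux_\rho h')=c'_u\,x_\rho(c)\ne0,$$
so $\rho\cup\{u\}\in\Delta$. Hence $F\cup\{u\}\in N$. This set has $d+2$ elements, contradicting Lemma 1. ∎

Call $z\in A_1$ *negligible* if $zA_{r-1}\subseteq\ell'A_{r-1}$ for all $\ell'$ in some neighbourhood of $\ell$ in $A_1$.

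**Proposition 5.** *If $z$ is negligible, there are real numbers $\beta_F$ ($F\in N_d$) such that:*

1. *$\deg(zf)=\sum_F\beta_Ff(c^F)$ for all $f\in S_{d-1}$;*
2. *$z(c^F)=\beta_F\,\delta_F(c^F)$ for all $F\in N_d$;*
3. *$\ell\delta_F\in zA_{r-1}$ whenever $\beta_F\ne0$.*

*Proof.* By (P2), the form $\langle a,b\rangle=\deg(\ell^{d-2r+2}ab)$ on $A_{r-1}$ is nondegenerate. It satisfies $\langle\delta_F,a\rangle=a(c^F)$. Define an operator $Z$ on $A_{r-1}$ by $za=\ell Za$. It is self-adjoint, so its image is $H=(\ker Z)^\perp$.

We check that Lemma 4 applies to $H$. Fix $a\in A_{r-1}$ and $x\in A_1$. For small $s$ we can write $za=(\ell+sx)h(s)$. Since $\ell+sx$ is injective on $A_{r-1}$, the element $h(s)$ is unique and depends smoothly on $s$. Differentiating at $s=0$ gives $xZa=\ell k$, where $k=-h'(0)$. For $b\in\ker Z$ we have $zb=0$, and therefore
$$\langle k,b\rangle=\deg(\ell^{d-2r}xzab)=0.$$
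So $k\in H$, and $A_1H\subseteq\ell H$.

Thus $H$ has a basis $\{\delta_F:F\in\mathcal F\}$ for some $\mathcal F\subseteq N_d$. Since $Z$ kills $H^\perp$, we may write
$$Za=\sum_{F,G\in\mathcal F}\beta_{FG}\,a(c^G)\,\delta_F.$$
By (2), for $x\in A_1$ and $a,b\in A_{r-1}$,
$$\deg(\ell^{d-2r}xzab)=\sum_{F,G}\beta_{FG}\,x(c^F)\,a(c^G)\,b(c^F).$$
The left side is symmetric in $a$ and $b$, and the evaluations $a\mapsto a(c^F)$ are linearly independent. Hence $\beta_{FG}c^F=\beta_{GF}c^G$, which gives $\beta_{FG}=0$ for $F\ne G$.

Put $\beta_F=\beta_{FF}$ for $F\in\mathcal F$, and $\beta_F=0$ otherwise. Then $za=\ell\sum_F\beta_Fa(c^F)\delta_F$. Pairing this with $A_{d-r}$ proves claim 1. Taking $a=\delta_F$ and comparing with (2) proves claim 2. Claim 3 holds because $\ell H=zA_{r-1}$. ∎

## 4. Proofs of Theorems A and B

### Proof of Theorem A

*Suppose $v$ is unstressed.* Let $t\in\mathbb R^V$ be close to $(1,\dots,1)$. The substitution $x_u\mapsto x_u/t_u$ takes the ideal $(\Theta,\sum t_ux_u)$ to the ideal $(\Theta,\ell)$ of the perturbed polytope with vertices $p_u/t_u$. No stress of that polytope involves $v$, so $x_vA_{r-1}\subseteq(\sum t_ux_u)A_{r-1}$. Thus $x_v$ is negligible.

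Apply Proposition 5 to $z=x_v$, and let $\mathcal F=\{F:\beta_F\ne0\}$. For $F\in\mathcal F$, write $\ell\delta_F=x_va$. Every $\rho\subseteq F$ of size $m-1$ satisfies $\deg(x_vax_\rho)=x_\rho(c^F)\neq0$, so $\rho\cup\{v\}\in\Delta$. Thus $F\cup\{v\}\in N$, and Lemma 1 gives $v\in F$.

For a $d$-element set $\tau$ containing $v$, we have
$$\deg x_\tau=\sum_{F\in\mathcal F}\beta_F\,x_{\tau\setminus v}(c^F).$$
The left side is nonzero exactly when $\tau\in\Delta$. The term of $F$ is nonzero exactly when $\tau\subset F$. So $\tau$ is not a wall of $\mathcal F$. By Lemma 2, $U$ is a neighbourhood of $p_v$ in $P$.

*Conversely, suppose $U$ is a neighbourhood of $p_v$ in $P$.* By Lemma 2, this says that no wall of $N_d$ contains $v$. This condition depends only on $\Delta$, so it survives perturbation. It therefore suffices to show that no stress of $P$ itself involves $v$.

Define a functional on $S_d$ by
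$$\psi(f)=\deg f-\sum_{F\in N_d}\lambda_Ff(c^F),\qquad\lambda_F^{-1}=d!\operatorname{vol}[F]\prod_{u\in F}c^F_u.$$
For $\tau=F\setminus\{u\}$, Cramer's rule gives
$$\lambda_Fx_\tau(c^F)=\frac{\operatorname{sign}c^F_u}{|\det(p_w)_{w\in\tau}|}.$$
The sign is positive exactly when $[F]$ and the origin lie on the same side of the hyperplane through $[\tau]$. By (P1) and Lemma 1, $\psi(x_\tau)=0$ whenever $\tau$ is not a wall of $N_d$. In particular, $\psi$ kills all squarefree monomials divisible by $x_v$.

The functional $\psi$ also kills $(I_N+(\Theta))_d$. Consider a monomial of degree $d$ with support $\rho\in N$ that is divisible by some $x_u^2$. Since $\rho$ is linearly independent, $x_u$ is congruent modulo $\Theta$ to a combination of variables outside $\rho$. Substituting this for one factor $x_u$ produces monomials whose supports strictly contain $\rho$. By induction, $\psi(x_vS_{d-1})=0$.

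Poincaré duality now gives
$$x_va=\ell\sum_F\lambda_F\,c^F_v\,a(c^F)\,\delta_F\qquad(a\in A_{r-1}).$$
So $x_vA_{r-1}\subseteq\ell A_{r-1}$, and no stress involves $v$.

Finally, the equivalence just proved and Lemma 2 show that every wall of $N_d$ is contained in $W$. By Lemma 2 again, $P\setminus U\subseteq[W]$. ∎

### Proof of Theorem B

Let $V_Q\subseteq V$ be the vertex set of $Q$. A proper face of $P$ with vertices in $V_Q$ is a face of $Q$. So $\partial Q$ and the subcomplex of $\Delta$ induced on $V_Q$ have the same faces of size at most $r$. Hence the affine $r$-stresses of $Q$ are exactly those of $P$ that involve no vertex outside $V_Q$. This gives the inequality.

The same argument applies after a small perturbation, which preserves the combinatorial types of $P$ and $Q$. Therefore $g_r(P)=g_r(Q)$ if and only if $W\subseteq V_Q$. By Theorem A, this is equivalent to $P=U\cup Q$.

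If $P$ is $(r-1)$-stacked over $Q$, then all cells other than $Q$ are faces of $N$. So $P=U\cup Q$.

Conversely, assume $P=U\cup Q$, and let $\mathcal F=\{F\in N_d:F\not\subseteq V_Q\}$. Then $Q$ and the simplices of $\mathcal F$ cover $P$. Let $F\in\mathcal F$. Since $m+r=d+1$, Lemma 1 gives $[F]\cap[\tau]=[F\cap\tau]$ for every proper face $\tau$ of $Q$. So the interior of $[F]$ misses $\partial Q$. As $[F]\not\subseteq Q$, it misses $Q$. The convex set $[F]\cap Q$ thus lies in a proper face $[\tau]$ of $Q$, and it equals the common face $[F\cap\tau]$. Hence $Q$, the simplices of $\mathcal F$, and their faces form a subdivision of $P$.

Each facet of $Q$ is a facet of $P$ or of a member of $\mathcal F$. So all cells other than $Q$ lie in $N$, and those of dimension at most $d-r$ are faces of $P$.

In any subdivision of the required kind, the $d$-cells other than $Q$ belong to $\mathcal F$. All members of $\mathcal F$ are needed to cover $P$, so the subdivision is unique. ∎

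## 5. Odd forms on an extremal cs polytope

We need a standard estimate from the theory of generic initial ideals [G].

**Lemma 6.** *Let $B=\mathbb R[w_1,\dots,w_s]/I$, where $I$ is a monomial ideal, and let $j,k\ge1$. Suppose that the quotient of $B$ by $k$ linear forms with algebraically independent coefficients over $\mathbb Q$ is nonzero in degree $j$. Then $\dim(B/\lambda B)_j\ge\binom{k+j-1}{j}$ for every linear form $\lambda$.*

*Proof.* The reverse lexicographic generic initial ideal $I'$ of $I$ is strongly stable. The quotient of $B$ by $i$ general linear forms has the Hilbert function of $\mathbb R[w]/(I',w_{s-i+1},\dots,w_s)$. So the hypothesis gives $s>k$ and $w_{s-k}^j\notin I'$. By strong stability, no monomial of degree $j$ in the $k$ variables $w_{s-k},\dots,w_{s-1}$ lies in $I'$. This proves the bound for general $\lambda$, and semicontinuity gives it for all $\lambda$. ∎

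Now let $P=-P$, with $V=\{\pm1,\dots,\pm n\}$ and $p_{-k}=-p_k$. The involution $\sigma:x_v\mapsto x_{-v}$ splits $A$ into an even part $A^+$ and an odd part $A^-$. Put
$$y_k=x_k+x_{-k},\qquad z_k=x_k-x_{-k},\qquad M=A^-_{r-1}.$$

We recall Stanley's count [S2]. Antipodal vertices are not adjacent, so $\sigma$ fixes no nonzero monomial of $\mathbb R[\Delta]$ except $1$. Also $\mathbb R[\Delta]\cong A\otimes\mathbb R[\Theta]$ as graded representations, and $\Theta$ is odd. Hence $\dim A_i^+-\dim A_i^-=\binom di$, and
$$g_r(P)=\kappa\iff\dim A^-_{r-1}=\dim A^-_r.\tag{4}$$

**Proposition 7.** *Suppose that $r\ge2$, that $g_r(P)=\kappa$, and that the coordinates of $p_1,\dots,p_n$ are algebraically independent over $\mathbb Q$. Then every odd linear form is negligible.*

*Proof.* Consider forms $L=\sum t_ky_k$, with $t$ in an open neighbourhood of $(1,\dots,1)$ on which all $t_k$ are positive and (P2) holds with $L$ in place of $\ell$. It suffices to prove that
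$$zA_{r-1}\subseteq LA_{r-1}\quad\text{for all odd }z\in A_1.\tag{5}$$
Indeed, any $\ell'$ near $\ell$ is the sum of such an $L$ and an odd form. Then (5) gives $\ell'A_{r-1}\subseteq LA_{r-1}$, and equality holds because $\ell'$ is injective on $A_{r-1}$.

Suppose (5) fails for some $t$. Since $L$ is injective on $A_{r-1}$, it fails on a nonempty open set of $t$. For a face $\tau$, let $K_\tau$ be the set of $k\in\{1,\dots,n\}$ with $k,-k\notin\tau$.

**Step 1.** *Let $\tau$ be a vertex, or let $d=2r$ and $\tau$ be an edge. Then no nonzero element of $A^\tau_{r-1}$ is killed by all $y_k$ with $k\in K_\tau$.*

For any face $\tau$, let $\Lambda^\tau$ be the complex of sets $I\subseteq K_\tau$ all of whose $2^{|I|}$ signed copies lie in $\operatorname{lk}\tau$. Put
$$B^\tau=\mathbb R[w_k:k\in K_\tau]\big/\big(w_k^2\ (k\in K_\tau),\ w_I\ (I\notin\Lambda^\tau)\big).$$
Each $B^\tau$ is a quotient of $B=B^\emptyset$. Let $\lambda=\sum t_kw_k$. The substitution $x_{\pm k}\mapsto w_k$ identifies $A/(z_1,\dots,z_n)$ with $B$ and sends $L$ to $2\lambda$. Since $\dim(A/LA)_r=\kappa$, the failure of (5) means that
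$$\dim(B/\lambda B)_r<\kappa.\tag{6}$$

Suppose the claim fails for $\tau$. By Poincaré duality, $A^\tau/(y_k:k\in K_\tau)$ is nonzero in degree $d-|\tau|-r+1$. By (1), the substitution $x_{\pm k}\mapsto\pm w_k$ identifies this algebra with the quotient of $B^\tau$ by $d-|\tau|$ linear forms $\sum_k\xi(p_k)w_k$. Here $\xi$ runs through a basis of the functionals vanishing on the vertices of $\tau$. Choose this basis over the field generated by the coordinates of those vertices. The coefficients $\xi(p_k)$, $k\in K_\tau$, are then algebraically independent, so Lemma 6 applies.

If $\tau$ is a vertex, the quotient is nonzero in degree $d-r\ge r$, hence in degree $r$. Therefore
$$\dim(B/\lambda B)_r\ge\dim(B^\tau/\lambda B^\tau)_r\ge\binom{d+r-2}{r}\ge\binom dr,$$
contradicting (6).

If $d=2r$ and $\tau=\{u,v\}$, the quotient is nonzero in degree $r-1$. Therefore
$$\dim(B^\tau/\lambda B^\tau)_{r-1}\ge\binom{3r-4}{r-1}\ge\frac1{r+1}\binom{2r}r=\kappa.$$
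The second inequality is an equality for $r=2$. For $r\ge3$ it follows from $\binom{3r-4}{r-1}\ge\binom{2r-1}{r-1}=\frac12\binom{2r}r$.

The dual of $(B^\tau/\lambda B^\tau)_{r-1}$ is the space of squarefree forms $g$ of degree $r-1$ that are supported on $\Lambda^\tau$ and killed by $D=\sum t_k\,\partial/\partial w_k$. Put $i=|u|$ and $j=|v|$. By central symmetry, $I\cup\{i\}$ and $I\cup\{j\}$ lie in $\Lambda^\emptyset$ for all $I\in\Lambda^\tau$. Following a device of [NZ1], consider the map
$$g\longmapsto(t_jw_i-t_iw_j)\,g.$$
It is injective. Its values are squarefree forms of degree $r$, supported on $\Lambda^\emptyset$ and killed by $D$. Thus $\dim(B/\lambda B)_r\ge\kappa$, again contradicting (6). This proves Step 1.

Call an even linear form $\eta$ *regular* if $\eta^2$ is injective on $M$. This is a Zariski open condition, and $L$ satisfies it. By (4), a regular form maps $M$ bijectively onto $A_r^-$ and is injective on $A^-_r$. In particular, the equations $y_ka=LY_ka$ define operators $Y_k$ on $M$. They commute, as in Lemma 4, and $\sum t_kY_k=1$.

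**Step 2.** *We can choose $t$ so that (5) fails and all the forms $\eta_v=\sum_{k\in K_v}t_ky_k$ ($v\in V$) are regular.*

It suffices to show, for each $i$, that some linear combination of the $y_k$ with $k\ne i$ is regular. Suppose not. Then every combination of the commuting operators $Y_k$, $k\ne i$, is singular. The determinant of such a combination is a product of linear forms given by the joint eigenvalues, so one joint eigenvalue is zero. Hence some nonzero $a\in M$ satisfies $y_ka=0$ for all $k\ne i$.

Then $t_iy_ia=La\ne0$. So $x_va\ne0$, and hence $a|_v\ne0$, for $v=i$ or $v=-i$. This contradicts Step 1. We fix $t$ as in Step 2 from now on.

**Step 3.** *Fix a vertex $v$, and put $E=A^v_{r-1}$ and $\eta=\eta_v$. Then $\eta$ is injective on $E$ and $\eta E=LE$. Moreover, for every odd linear form $z$:*

*(a) $zE\subseteq\eta E$;*

*(b) if $d=2r$, so that $\eta:E\to A^v_r$ is bijective, then the operators $\eta^{-1}z$ and $\eta^{-1}y_k$ on $E$ commute for all $k\in K_v$.*

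We first prove (a) and (b) with $x_v$ in place of $z$. Define
$$J:A^v\to A^-,\qquad J(b)=x_vb-\sigma(x_vb).$$
This map commutes with multiplication by even forms. Since $x_{-v}=0$ in $A^v$, it satisfies $J(b)|_v=x_vb$.

For $b\in E$, regularity gives $a\in M$ with $J(b)=\eta a$. Then $x_vb=\eta\,a|_v$ in $A^v$, so $x_vE\subseteq\eta E$. Since $L=\eta+t_{|v|}x_v$ in $A^v$, we get $LE\subseteq\eta E$. As $L$ is injective on $E$, comparing dimensions shows that $\eta$ is injective on $E$ and $\eta E=LE$.

Now let $d=2r$. Write $y_kb=\eta b'$ with $b'\in E$, and $J(b')=\eta a'$ with $a'\in M$. Then
$$\eta\,y_ka=J(y_kb)=J(\eta b')=\eta^2a'.$$
Since $\eta$ is injective on $A_r^-$, this gives $y_ka=\eta a'$. Therefore
$$(\eta^{-1}y_k)(\eta^{-1}x_v)b=\eta^{-1}y_k(a|_v)=a'|_v=(\eta^{-1}x_v)(\eta^{-1}y_k)b.$$

To pass from $x_v$ to all odd forms, we deform the polytope. Fix $j\in K_v$, and replace $p_{\pm j}$ by $\pm(p_j+sp_v)$ for a small $s\ne0$. The new polytope is cs and has boundary complex $\Delta$. The spaces $A_i^-$ have constant dimension in this family, so (4) persists and $\eta$ remains regular.

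The presentation of $A^v$ on the right side of (1) does not change. Neither do the classes in it of $\eta$ and of the $y_k$, $k\in K_v$. However, the class
$$x_v=-\sum_{k\in K_v}\xi(p_k)z_k,\qquad\text{where }\xi(p_v)=1,$$
is replaced by $x_v-sz_j$. Applying the preceding argument to the new polytope proves (a) and (b) for $x_v-sz_j$. Both statements are linear in $z$, so they hold for $z_j$. The remaining odd generator $z_{|v|}$ equals $\pm x_v$ in $A^v$. This proves Step 3.

**Step 4.** *The inclusion (5) holds.*

Fix an odd linear form $z$ and an element $a\in A_{r-1}$.

*Case $d>2r$.* By Step 3, for every $v$ there is $b_v\in A^v_{r-1}$ with $(za)|_v=Lb_v$. For each edge $vw$, (P2) shows that $L$ is injective on $A^{vw}_{r-1}$, so $b_v$ and $b_w$ agree there. By Lemma 3, the $b_v$ come from some $b\in A_{r-1}$. The uniqueness in that lemma, applied in degree $r$, gives $za=Lb$.

*Case $d=2r$.* If $a$ is even, then $za\in A_r^-=LM$. So we may assume $a\in M$. For each $v$, define $a_v\in M$ by $La_v=\eta_va$. Then $y_ka_v=\eta_vY_ka$, because both sides agree after multiplication by $L$. Put
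$$b_v=\eta_v^{-1}z\,(a_v|_v)\in A^v_{r-1}.$$
By Step 3(b),
$$y_kb_v=z\cdot\eta_v^{-1}y_k(a_v|_v)=(zY_ka)|_v\qquad(k\in K_v).\tag{7}$$
For an edge $vw$, the difference of the images of $b_v$ and $b_w$ in $A^{vw}_{r-1}$ is thus killed by all $y_k$ with $k\in K_{vw}$. It vanishes by Step 1. By Lemma 3, the $b_v$ come from some $b\in A_{r-1}$.

Let $e_k=y_kb-zY_ka\in A_r$. By (7), $x_ve_k=0$ for all $v\ne\pm k$. In $A/(x_v:v\ne\pm k)$ we have $x_k=x_{-k}$ and $x_kx_{-k}=0$, so this algebra vanishes in degree $d-r\ge2$. Hence $e_kA_{d-r}=0$, and $e_k=0$ by duality. Summing these equations with weights $t_k$ gives $Lb=za$.

Step 4 contradicts the choice of $t$, and the proposition follows. ∎

## 6. Proof of Theorem C

A cross-polytope has $g_r=\kappa$. So if $P$ is $(r-1)$-stacked over one, Theorem B gives $g_r(P)=\kappa$.

For the converse, note that no face $F$ of $N$ contains an antipodal pair. By Lemma 1, $[F]\cap[-F]=\emptyset$. Hence
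$$0\notin[F]\qquad\text{for all }F\in N.\tag{8}$$

Assume $g_r(P)=\kappa$. If $r=1$, then $P$ has $2d$ vertices and we take $Q=P$. So let $r\ge2$.

**The complex $N$ contains the boundary of a $d$-dimensional cross-polytope.** This assertion depends only on $\Delta$. To prove it, we may therefore perturb $P$ symmetrically so that Proposition 7 applies. The centre of $P$ then satisfies our condition on the origin.

For each $F\in N_d$, some odd linear form is nonzero at $c^F$, namely $x_v-x_{-v}$ for $v\in F$. By Proposition 7 and claim 2 of Proposition 5, $\delta_F(c^F)\ne0$. By claims 1 and 2 of Proposition 5, the functional
$$\varphi(f)=\deg f-\sum_{F\in N_d}\frac{f(c^F)}{\delta_F(c^F)}\qquad(f\in S_d)$$
vanishes on $(z_1,\dots,z_n)_d$.

By (8), $U\ne P$. So $N_d$ has a wall $\tau$, by Lemma 2. Exactly one term in the expression for $\varphi(x_\tau)$ is nonzero, so $\varphi(x_\tau)\ne0$.

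Let $\tau'$ be obtained from $\tau$ by changing any signs. Then $x_{\tau'}\equiv x_\tau$ modulo $(z_1,\dots,z_n)$, so $\varphi(x_{\tau'})\ne0$. Since $\varphi$ vanishes on $(I_N)_d$, we have $\tau'\in N$. Thus all $2^d$ signed copies of $\tau$ belong to $N$.

**Existence.** Return to the original polytope $P$. The vectors $p_v$, $v\in\tau$, are linearly independent. Otherwise the origin would lie in $[\tau']$ for some signed copy $\tau'$, contradicting (8). So $Q=[\tau\cup-\tau]$ is a cs $d$-dimensional cross-polytope with $\partial Q\subseteq N$.

In particular, the faces of $Q$ of dimension at most $r-1$ are faces of $P$. Since $g_r(Q)=\kappa=g_r(P)$, Theorem B shows that $P$ is $(r-1)$-stacked over $Q$.

**Description and uniqueness.** Suppose a face $\rho\in N$ meets $\operatorname{int}Q$. Since $\partial Q$ is a subcomplex of $N$, the relative interior of $[\rho]$ misses $\partial Q$. So $[\rho]\subseteq Q$, and $\rho\subseteq\tau\cup-\tau$. But $\rho$ contains no antipodal pair, so it is a proper face of $Q$, a contradiction.

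Thus $N$ lies in $P\setminus\operatorname{int}Q$. The cells other than $Q$ form a subcomplex of $N$ that covers this set, so they are exactly the faces of $N$. In particular, the subdivision is centrally symmetric.

Finally, suppose $P$ is also $(r-1)$-stacked over a cross-polytope $Q'$. Then $P=U\cup Q'$, so $\operatorname{int}Q\subseteq Q'$. Each of $Q$ and $Q'$ is the convex hull of $2d$ vertices of $P$, so $Q=Q'$. The subdivision is unique by Theorem B. ∎
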